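# Exact ground-state entropy of the spin model for global flat-foldability of random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state entropy of the spin model for the layer ordering of origami when the diagram is the $m\times n$ square grid, that is, a map. Both the number of foldings and the number of globally flat-foldable mountain-valley assignments are $\exp[(G/\pi+o(1))mn]$ as $\min(m,n)\to\infty$, where $G$ is Catalan's constant. For this diagram, absence of frustration is equivalent to local flat-foldability. A random frustration-free map therefore folds flat with probability $\exp[-(\log 2-G/\pi+o(1))mn]$. The lower bound comes from stacking the facets along the contour of a spanning tree. For the upper bound we show that every folding is specified by a subextensive amount of data together with an Euler circuit in a graph assembled from pieces of one fixed lattice.

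**Keywords:** Computational origami, Statistical mechanics, Map folding, Random spin model, Spanning trees

## I. INTRODUCTION

A sheet of paper creased along a square grid is one of the simplest origami diagrams. When all its creases are folded, the facets form a single pile, and only their order remains to be chosen. Counting the orders in which the paper does not pass through itself is the map-folding problem studied by Lunnon [1]. For the $n\times n$ map the counts begin $1, 8, 1368, 300608, 186086600$. To our knowledge their growth rate has not been determined.

The difficulty is that facets far apart on the sheet constrain each other in the pile. For general diagrams this makes flat-foldability NP-hard [2]. The exactly solved lattice models of folding either ignore self-avoidance [3] or impose it only around each vertex [4,5]. Exact counts of layer orderings have been obtained for special assignments on maps with one or two rows [6,7].

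Nakajima [8] expressed the full layer-ordering problem as a spin model and showed that frustration implies unfoldability. A polynomial-time test for the two-spin part followed [9]. Reference [8] left open the effect of the terms that prohibit cyclic orderings, and it suggested maps with random mountain-valley fields as a setting for an average-case analysis. The closest result in that direction is due to Hull, Michelen and Yap [10]. They proved that a uniformly random locally flat-foldable assignment of the $m\times n$ map is globally flat-foldable with probability $\exp[-cmn(1+o(1))]$ for some constant $c>0$.

In this paper we compute the entropy of the spin model for maps, with all its constraints retained. The number of foldings grows by the factor $e^{G/\pi}=1.3385\ldots$ per facet, and the constant of Ref. [10] is
$$c=\log 2-G/\pi=0.40158\ldots .$$
The same constant measures how rarely the absence of frustration is sufficient for foldability.

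The number $e^{G/\pi}$ is known from Kasteleyn's enumeration of Hamiltonian cycles on the Manhattan lattice [11]. We borrow his passage from such cycles to Euler circuits and determinants, as well as their standard relation to spanning trees [12]. The new point is that self-avoidance of the paper forces essentially this structure on the free choices of an arbitrary folding.

## II. Models and Main Results

The facets are the unit squares $[x-1,x]\times[y-1,y]$, denoted by $(x,y)$, with $1\le x\le n$ and $1\le y\le m$. We assume $2\le m\le n$ and put $N=mn$. A facet is even or odd according to the parity of $x+y$. A crease is identified with the pair of adjacent facets that it joins.

In the pre-folded diagram all facets cover the same unit square. The creases fall into four *classes*, one for each side of this square. The class of a crease is given by its direction and by the parity of the grid line containing it.

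Following Ref. [8], we assign a spin $\sigma_{i,j}=-\sigma_{j,i}\in\{+1,-1\}$ to each pair of facets, with $\sigma_{i,j}=+1$ when $j$ is above $i$. No crease lies over the interior of a facet, so the two-spin intrusion terms of that model are absent. For any two distinct creases $\{i,j\}$, $\{k,l\}$ of one class, and for any three facets, there are the respective terms
$$E^{(q)}_{ijkl}=\tfrac12\big(1-\sigma_{i,k}\sigma_{i,l}\sigma_{j,k}\sigma_{j,l}\big),\tag{1}$$
$$E^{(c)}_{ijk}=\tfrac14\big(1+\sigma_{i,j}\sigma_{j,k}+\sigma_{j,k}\sigma_{k,i}+\sigma_{k,i}\sigma_{i,j}\big).\tag{2}$$

We say that two disjoint pairs in an ordered set *cross* if their elements alternate. The terms (2) all vanish exactly when the spins describe a total order. The term (1) then vanishes exactly when its two creases do not cross. Thus the states of zero energy are the total orders in which no two creases of one class cross. This is the usual description of the *foldings* of a map [1,13]. We denote their number by $Z(m,n)$.

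A mountain-valley assignment $\mu$ gives each crease a sign, $+1$ for a valley and $-1$ for a mountain. It enters the model through the field terms
$$E^{(f)}_{ij}=\tfrac12\big(1-\mu_{ij}\sigma_{i,j}\big),\tag{3}$$
where $i$ is the even facet of the crease. We distinguish three properties of $\mu$.

- It is *globally flat-foldable* if some state makes all the terms (1), (2) and (3) vanish. We denote the number of such assignments by $V(m,n)$.
- It is *frustration-free* if some state makes all the terms (1) and (3) vanish. By linear algebra modulo 2, this means that no collection of these terms contains every spin an even number of times and has a negative product of coefficients. This is the criterion of Ref. [8], with the fields included.
- It is *locally flat-foldable* if an odd number of mountains meet at every interior vertex. This is Maekawa's condition for the square grid.

Put
$$g=\frac{G}{\pi}=0.29156\ldots,\qquad G=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}.$$
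Our main result is that there is an absolute constant $C$ such that, for all $2\le m\le n$,
$$\boxed{\,gN-Cn\ \le\ \log V(m,n)\ \le\ \log Z(m,n)\ \le\ gN+Cn\sqrt m\,\log m .\,}\tag{4}$$
The error per facet tends to zero as $m\to\infty$, whatever the aspect ratio.

We also show that the frustration-free assignments are exactly the locally flat-foldable ones, and that there are $2^{N-1}$ of them. For a uniformly random one, Eq. (4) then gives
$$\Pr(\mu\text{ is globally flat-foldable})=\exp\big[-(\log2-g)N+O(n\sqrt m\log m)\big].\tag{5}$$

The middle inequality of Eq. (4) holds because a folding determines its assignment. Section III proves the lower bound and the statement on frustration. Section IV proves the upper bound.

## III. Details of Ground States for an Explicit Family of Examples

### A. Foldings from spanning trees

Suppose first that $m$ and $n$ are even. The points of the sheet with two odd integer coordinates form an $(m/2)\times(n/2)$ grid graph with edges of length 2. Take any spanning tree of this graph. The points within distance $1/2$ of the tree in the maximum norm form a closed topological disc. Its boundary, the *contour*, is a simple polygon that visits the centre of every facet and moves at each step to an adjacent facet. We stack the facets in counterclockwise order along the contour, starting from $(1,1)$.

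This order is a folding. To see it, represent each crease by the unit segment joining the centres of its two facets.

- If the crease is on an odd grid line, this segment is a side of a unit square centred at a vertex of the tree. It lies on the contour or inside it.
- If the crease is on an even grid line, the segment is a side of a unit square centred at a point with two even coordinates. It lies on the contour or outside it.

A segment on the contour joins cyclically consecutive layers, so its crease crosses nothing. The other segments of any one class are disjoint chords on the same side of a simple closed curve. Their endpoints therefore cannot alternate.

Different trees give different assignments. Indeed, consecutive layers share a crease, so the whole order follows from the assignment by transitivity, and the order determines the contour and the tree. By the matrix-tree theorem, the number of spanning trees of the $R\times S$ grid is [12]
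$$D(R,S)=\prod_{j=1}^{R-1}\prod_{k=1}^{S-1}\Big(4-2\cos\frac{\pi j}{R}-2\cos\frac{\pi k}{S}\Big).\tag{6}$$
Hence $V(m,n)\ge D(m/2,n/2)$.

For odd sizes we note that any folding extends by one row. Insert the new facet $(x,m+1)$ immediately above $(x,m)$ if $x+m$ is even, and immediately below it otherwise. A crease between an old and a new facet joins consecutive layers. A crease between two new facets is nested with the old crease beside it, and it crosses another crease of its class only if the corresponding old creases cross. Columns can be added in the same way. Thus $V$ is nondecreasing in both arguments, and
$$V(m,n)\ge D(\lfloor m/2\rfloor,\lfloor n/2\rfloor).\tag{7}$$

### B. Estimates for the number of trees

The asymptotics of $D$ are classical [12], but later we need an inequality valid for all sizes. With $\lambda=\log(1+\sqrt2)$, we show for all $R,S\ge1$ that
$$(S-1)(4gR-2\lambda)\le\log D(R,S)\le 4gRS-\lambda(R+S-1).\tag{8}$$

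Let $\theta(\varphi)=2\operatorname{arsinh}(\sin(\varphi/2))$, so that $\cosh\theta=2-\cos\varphi$. This function is increasing and concave on $[0,\pi]$, with $\theta(0)=0$ and $\theta(\pi)=2\lambda$. Its integral is $4G$, because
$$\frac{d}{dz}\int_0^{\pi/2}\operatorname{arsinh}(z\sin u)\,du=\frac{\arctan z}{z}.$$
Put $\theta_j=\theta(\pi j/R)$. The right Riemann sum is at least the integral, and the trapezoidal sum is at most the integral. Therefore
$$4gR-2\lambda\le\sum_{j=1}^{R-1}\theta_j\le4gR-\lambda.\tag{9}$$

The Chebyshev identity
$$\prod_{k=1}^{S-1}\Big(2\cosh\theta-2\cos\frac{\pi k}{S}\Big)=\frac{\sinh S\theta}{\sinh\theta}\tag{10}$$
gives $D=\prod_j\sinh(S\theta_j)/\sinh\theta_j$. Each factor lies between $e^{(S-1)\theta_j}$ and $e^{S\theta_j}/(2\sinh\theta_j)$. Using Eq. (10) at $\theta\to0$ and at $\theta=2\lambda$, we also have
$$\prod_{j=1}^{R-1}(2\sinh\theta_j)^2=\prod_{j=1}^{R-1}\Big(2-2\cos\frac{\pi j}R\Big)\Big(6-2\cos\frac{\pi j}R\Big)=R\,\frac{\sinh2R\lambda}{\sinh2\lambda}\ge e^{2(R-1)\lambda}.$$
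These estimates and Eq. (9) give Eq. (8). Equations (7) and (8) prove the lower bound in Eq. (4).

### C. Frustration

Let $i,l$ be the even facets and $j,k$ the odd facets around an interior vertex. The creases $\{i,j\}$ and $\{k,l\}$ are in one class, and so are $\{i,k\}$ and $\{j,l\}$. If the two corresponding terms (1) vanish, then
$$\sigma_{i,k}\sigma_{i,l}\sigma_{j,k}\sigma_{j,l}=1,\qquad \sigma_{i,j}\sigma_{i,l}\sigma_{k,j}\sigma_{k,l}=1.$$
Their product gives $\sigma_{i,j}\sigma_{i,k}\sigma_{l,j}\sigma_{l,k}=-1$. A frustration-free assignment is therefore locally flat-foldable.

Conversely, fix one folding $\sigma^0$, with assignment $\mu^0$, and let $\mu$ be locally flat-foldable. The product of $\mu\mu^0$ around each interior vertex is $+1$. The four-cycles around these vertices generate all cycles of the adjacency graph of facets. Hence $\mu_{ij}=\varepsilon_i\varepsilon_j\mu^0_{ij}$ for some signs $\varepsilon_i$, unique up to a global sign. This is the description by face flips used in Ref. [10], and it shows that there are $2^{N-1}$ such assignments.

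The state $\sigma_{i,j}=\varepsilon_i\varepsilon_j\sigma^0_{i,j}$ satisfies the fields $\mu$. It also satisfies every term (1), since each facet index occurs there twice. Thus $\mu$ is frustration-free.

## IV. Further Consideration on the Graphs Obtained from a Ground State

We now prove the upper bound. Instead of all pairs of facets, we follow only consecutive layers. Their contacts form a plane graph when the pile is viewed along the rows, and another plane graph when it is viewed along the columns. Together the two views leave only certain binary choices, which we count by determinants.

### A. Contacts and bands

Each facet has two *pages* $(x,y,t)$, where $t=0$ is the front of the paper and $t=1$ is the back. A page is *upward* if $x+y+t$ is even, and *downward* otherwise. In a folding, a *contact* joins the upward page of each facet to the downward page of the next facet. We regard the bottom facet as next to the top one. The contacts form a perfect matching of the $2N$ pages. They determine the cyclic order, and hence the folding up to $N$ choices.

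A *row line* consists of the $n$ pages with given $y,t$, ordered by $x$. A *column line* consists of the $m$ pages with given $x,t$, ordered by $y$. A *segment* is a nonempty interval of a line, with a direction of reading.

A *row band* is a list of one or two disjoint segments of row lines. Reading them in succession gives the *word* of the band. We require that the pages of the band be matched among themselves, and that their contacts not cross in the word. *Column bands* are defined likewise.

We claim that *in every folding the pages can be partitioned into fewer than $11m$ row bands, and also into fewer than $11n$ column bands*. The proof uses the standard grouping of disjoint arcs into parallel families by Euler's formula. It suffices to treat rows.

Place the facets on a circle on the sphere in their cyclic order. Draw each crease $\{(x,y),(x+1,y)\}$ inside the circle for odd $x$ and outside for even $x$. Since creases of one class do not cross, the rows become disjoint simple arcs. Prolong both ends of each arc slightly across the circle.

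An arc crosses the circle in alternating directions, and along a row line the upward and downward pages also alternate. Hence the two row lines of a row lie along the two banks of its arc. The portions of the circle between consecutive facets are the contacts.

Contract each row to a vertex, keeping its two prolonged ends as pendant edges. We obtain a connected plane multigraph with $3m$ vertices. Around the vertex of a row one meets one line in increasing order, a pendant edge, the other line in decreasing order, and the second pendant edge.

As long as a contact joins two pages of one line with no undeleted page between them, delete that contact and its pages. Only loops are deleted, so the graph stays connected. Each maximal run of deleted pages on a line is matched within itself. This matching has no crossing, since each of two crossing contacts would have to be deleted before the other.

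The remaining graph has no face of length 1. If $\ell$ denotes the length of a face, Euler's formula gives
$$\sum_{\rm faces}(\ell-2)=6m-4.\tag{11}$$
Thus faces of length at least 3 exist, and their total length is less than $18m$.

A face of length 2 is bounded by two different contacts. Group the contacts into maximal chains in which successive contacts bound such a face. No chain is cyclic, because the dual graph is connected and has a vertex of degree at least 3. Both ends of a chain therefore lie on faces of length at least 3, and there are fewer than $9m$ chains.

Write the contacts of a chain as $\{a_1,b_1\},\dots,\{a_k,b_k\}$. The two corners of each intervening face allow us to choose the names so that $a_1,\dots,a_k$ are consecutive undeleted pages of one line, and likewise $b_1,\dots,b_k$.

Attach every run of deleted pages to an adjacent undeleted page of its line, if there is one. The $a$'s and the $b$'s, with their attached runs, then fill two disjoint segments. Read in the order $a_1,\dots,a_k,b_k,\dots,b_1$, they form a band. Each completely deleted line is a band by itself, and there are at most $2m$ of these. This proves the claim.

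For every folding we fix one such pair of partitions.

### B. Cells

A *cell* is a nonempty intersection of a row band and a column band. Its pages are matched among themselves. A row segment and a column segment share at most one page, so a cell has two or four pages.

Call a perfect matching of a cell *admissible* if it joins upward to downward pages and has no crossing in either word. The actual contacts are admissible. Call the cell *flexible* if it has more than one admissible matching.

A cell with four pages has three perfect matchings. The *horizontal* one pairs pages of the same row segment, the *vertical* one pairs pages of the same column segment, and the third is *diagonal*. Each word excludes exactly one of the three. The row word never excludes the horizontal matching, and the column word never excludes the vertical one.

In a flexible cell both words must therefore exclude the diagonal matching, and both other matchings are admissible. It follows that a flexible cell has the form
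$$\{x,x'\}\times\{y,y'\}\times\{t\},\qquad x-x'\ \text{and}\ y-y'\ \text{odd},\tag{12}$$
and that its contacts are horizontal or vertical. We call this alternative its *state*.

### C. A short record of a folding

Put $w=\lceil\sqrt m\rceil$. Divide the rows, and also the columns, into intervals of lengths between $w$ and $2w$. This cuts the map into at most $N/w^2$ rectangular *windows*.

The part of a line in a window is a *portion*, and there are at most $4N/w$ portions. A portion is *whole* if it lies in one segment, and *broken* otherwise. There are fewer than $44n$ segments in total. Hence fewer than $44n$ portions are broken, and the number of incidences between segments and windows is at most
$$4N/w+44n=O(N/w).\tag{13}$$

Two columns $x,x'$ of a window are *$t$-linked* if $x-x'$ is odd and their portions on side $t$ are whole and belong to the same column band. A band has at most two segments, so each column of the window has at most one $t$-link for each $t$. Links between rows are defined likewise.

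A $t$-link of columns and a $t$-link of rows in the same window define four pages of the form (12). We call this set a *switch*. A switch is a cell. Its contacts are horizontal or vertical, because diagonally opposite pages point the same way.

We now describe a *record* of the folding that determines the switches and every contact outside them. It has four parts.

**(i) The row bands.** Each segment is given by its first and last page. This takes $O(m\log N)=O(n\log m)$ bits.

**(ii) The relative position of the bands meeting each window.** For a window $W$, list the $k_W$ bands that meet it. For each band, record its kind, its number of segments, and the side $t$ of each segment. Next consider the coordinates of the first and last pages of all these segments, including segments outside $W$, together with the coordinates of the rows and columns of $W$. Record only their parities and their relative order, with ties, separately for $x$ and for $y$.

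There are $O(k_W+w)$ coordinates, and $k_W=O(w^2)$, so each rank takes $O(\log w)$ bits. By Eq. (13), the total over all windows is $O((N/w)\log w)$ bits.

**(iii) The pages covered by long contacts.** Call a contact *long* if its pages lie in one segment but in different windows. On the line of that segment, mark both pages and all pages between them. Marks on row lines and on column lines are kept separately. In each portion the marked pages are the union of an initial and a final interval, either of which may be empty. All marks therefore take $O((N/w)\log w)$ bits.

**(iv) The exceptional states.** Record, in lexicographic order, the states of the flexible cells that lie within one window but are not switches. By Eq. (12), each such cell has a page in a broken portion. This takes $O(nw)$ bits.

Adding the four contributions, we find
$$\log(\text{number of records})=O(n\sqrt m\log m).\tag{14}$$

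To decode a record, call a page *opening* if its partner comes later in its row word, and *closing* otherwise. Let $p$ be a page in a window $W$. Part (ii) identifies the two bands of $p$. By comparisons and parities alone it also decides:

- which of their row and column segments meet;
- whether each common page is upward or downward;
- how the common pages are ordered in both words;
- whether each common page is in $W$, and if so which page it is.

Thus we know whether the cell of $p$ is flexible. If it is not, we know whether $p$ is opening or closing. If it is, we know this as soon as we know its state. Part (ii) also determines all links, all switches, and the list of cells used in part (iv).

Suppose that the cell of $p$ is flexible and is not a switch. If it lies within $W$, part (iv) gives its state. Otherwise the page paired with $p$ by the horizontal matching or by the vertical matching lies outside $W$. By symmetry, consider the first case.

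If the state is horizontal, then $p$ belongs to a long contact and is marked on its row line. Conversely, suppose that $p$ is marked on its row line. Then it lies on or between the ends of a contact within its own row segment. Contacts do not cross in the row word, so the partner of $p$ is in that segment, and the state is horizontal. Hence part (iii) gives the state.

We now know which pages outside the switches are opening and which are closing. Remove the pages of the switches from the row words, which are known from part (i). What remains of each word has a noncrossing perfect matching. Such a matching is determined by its opening and closing labels, as in a string of parentheses. The record therefore determines every contact outside the switches.

### D. Euler circuits

Fix the record of some folding. If it has no switches, it determines the cyclic order. Otherwise we form a directed multigraph $\Gamma$ whose vertices are the switches.

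Starting from a downward page of a switch, pass through its facet to the upward page. If this page is in a switch, stop. If not, follow its known contact to the next facet and continue. This defines one outgoing edge for each downward page of a switch. We call the edge *direct* if it passes through only one facet.

Every vertex of $\Gamma$ has two incoming and two outgoing edges. A folding with the given record traverses an Euler circuit of $\Gamma$, and different cyclic orders give different circuits.

We use the BEST theorem [14] in the following form. In a connected directed multigraph with all in- and out-degrees equal to 2, fix a root. The number of Euler circuits equals the number of ways to select one outgoing edge at every other vertex without forming a directed cycle.

In each window, the links of columns form paths and even cycles along which $t$ alternates. An isolated column counts as a path, and a doubly linked pair counts as a cycle. The same holds for rows. The product of a component of $a$ columns and a component of $b$ rows will be called a *piece* of size $a\times b$. The pieces partition the facets. Each switch and each direct edge belongs to exactly one piece.

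For a piece, let $F$ be the number of ways to select an outgoing edge at each of its switches without forming a cycle of direct edges. In Sec. IV E we prove
$$F\le e^{gab}.\tag{15}$$

A selection counted by the BEST theorem restricts to such a selection on every piece not containing the root. The piece containing the root has at most $2w^2$ switches. Since the areas $ab$ sum to $N$, at most
$$N\,2^{2w^2}e^{gN}\tag{16}$$
foldings have the given record. Equations (14) and (16) give the upper bound in Eq. (4).

### E. The determinant of a piece

It remains to prove Eq. (15). The pieces can be small and numerous, so this inequality is needed without any boundary correction.

Let the piece have $q$ switches, and let $A$ be the adjacency matrix of its direct edges. Redirect all other outgoing edges to a new sink. The directed matrix-tree theorem [14] gives $F=\det(2\mathbb 1-A)$. We may assume $F>0$. Then the sink is reachable from every switch, the spectral radius of $A/2$ is less than 1, and
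$$\log F=q\log2-\sum_{k\ge1}\frac{\operatorname{tr}A^k}{k\,2^k}.\tag{17}$$
All traces are nonnegative, so discarding closed walks gives an upper bound on $F$.

*Two paths.* Suppose first that both components are paths. If $\min(a,b)\le2$, then $q\le ab/4$, and $F\le2^{ab/4}\le e^{gab}$. Assume therefore that $a,b\ge3$.

Number the columns along their path by consecutive integers $u$, with $u\equiv x\pmod2$. Replacing $u$ by $-u$ if necessary, arrange that the link $\{u,u+1\}$ has $t\equiv u$. Number the rows by $v$ in the same way. Name each link by its smaller end. The switches are then the points
$$(u,v)\in I\times J,\qquad u\equiv v\pmod 2,$$
where $I$ and $J$ are intervals of $a-1$ and $b-1$ integers.

For even $u,v$, the downward pages of the switch belong to the facets $(u+1,v)$ and $(u,v+1)$. For odd $u,v$, they belong to $(u,v)$ and $(u+1,v+1)$. The direct edges are consequently the steps
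$$\pm(1,-1)\ \text{ if } u,v\text{ are even},\qquad \pm(1,1)\ \text{ if } u,v\text{ are odd},\tag{18}$$
whenever the target is in $I\times J$. Two successive steps give each of the displacements $(\pm2,0)$ and $(0,\pm2)$ exactly once.

Let $R_t$ and $S_t$ be the numbers of integers of parity $t$ in $I$ and $J$. Then
$$q=R_0S_0+R_1S_1,\qquad 2q=(a-1)(b-1)+(R_0-R_1)(S_0-S_1)\le ab-(a+b-2).\tag{19}$$

The switches of parity $1-t$ whose four diagonal neighbours all lie in $I\times J$ form an $(R_t-1)\times(S_t-1)$ grid of spacing 2. Let $B_t$ be its adjacency matrix. Its eigenvalues are $2\cos(\pi j/R_t)+2\cos(\pi k/S_t)$, so $\det(4\mathbb 1-B_t)=D(R_t,S_t)$. This also holds for an empty grid.

Each closed walk of length $k$ in this grid gives a distinct closed walk of length $2k$ for $A$. The steps (18) alternate between the two parities, so both parities contribute equally to $\operatorname{tr}A^{2k}$. Hence $\operatorname{tr}A^{2k}\ge2\operatorname{tr}B_t^k$. Equations (17) and (8) now give
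$$\begin{aligned}\log F&\le q\log2+\log\det(\mathbb 1-B_t/4)\\&\le q\log 2-(R_t-1)(S_t-1)\log4+4gR_tS_t-\lambda(R_t+S_t-1).\end{aligned}\tag{20}$$

We average over $t=0,1$, using
$$\sum_t(R_t+S_t-1)=a+b-4,\qquad\sum_t(R_t-1)(S_t-1)=q-(a+b-4).$$
Together with Eq. (19), this yields
$$\begin{aligned}\log F&\le2gq+\Big(\log2-\frac\lambda2\Big)(a+b-4)\\&\le gab-g(a+b-2)+\Big(\log2-\frac\lambda2\Big)(a+b-4).\end{aligned}\tag{21}$$
Since $\log2-\lambda/2=0.2524\ldots<g$, Eq. (15) follows for two paths.

*Cycles.* If one or both components are cycles, unroll each cycle into a path with $r$ times as many vertices. Put $\kappa=r$ if there is one cycle, and $\kappa=r^2$ if there are two. The unrolled piece is a product of paths with area $\kappa ab$. Denote its quantities by $\tilde q,\tilde A,\tilde F$. Then $\tilde q/\kappa\to q$ as $r\to\infty$. Also $\tilde F>0$, since the steps (18) can leave any finite rectangle.

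The projection to the original piece is at most $\kappa$-to-one on switches. It sends direct edges to direct edges, and a walk is determined by its starting point and its projection. Thus $\operatorname{tr}\tilde A^k\le\kappa\operatorname{tr}A^k$. By Eq. (17) and the case of two paths,
$$\log F\le\Big(q-\frac{\tilde q}{\kappa}\Big)\log2+\frac{\log\tilde F}{\kappa}\le\Big(q-\frac{\tilde q}{\kappa}\Big)\log2+gab .$$
Letting $r\to\infty$ proves Eq. (15). This completes the proof of Eqs. (4) and (5).

### F. Maps of higher dimension

Lunnon [1] also considered $d$-dimensional maps. Their facets are the points of $\{1,\dots,n\}^d$, and there is one noncrossing class of creases for each direction and parity. Define pages and contacts as before, using the parity of $x_1+\dots+x_d+t$. In each direction there are $n^{d-1}$ rows, so Sec. IV A gives a partition into fewer than $11n^{d-1}$ bands.

For $d\ge3$, intersect one band from each of the first three directions. The intersection is matched within itself and has at most four pages. If it had four, they would be the four meeting points of two segments in direction 1 with two segments in direction 2. They would then have the same $x_3$, and so lie on four different lines in direction 3. This is impossible, since a band has at most two segments.

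Every nonempty intersection is therefore a single contact, and the three partitions determine the cyclic order. Each band is specified by $O(\log n)$ bits. For fixed $d\ge3$, the number $Z_d(n)$ of foldings thus satisfies
$$\log Z_d(n)=O(n^{d-1}\log n).\tag{22}$$
The entropy per facet vanishes in every dimension above two.

## V. CONCLUSIONS

We have shown that the spin model for the layer ordering of a map has ground-state entropy exactly $G/\pi$ per facet. The globally flat-foldable mountain-valley assignments have the same entropy. In particular, the mean number $Z/V$ of foldings of a foldable assignment is subexponential in the area.

The result also settles the role of the cyclic terms for this diagram. Frustration detects Maekawa's condition and nothing more, which leaves an entropy of $\log2$ per facet for the assignments. The prohibition of cyclic orderings lowers it to $G/\pi$. Among frustration-free maps, all but a fraction $e^{-(0.40158\ldots+o(1))N}$ are unfoldable for this reason alone.

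We do not claim that the error term in Eq. (4) is optimal. The known counts for small maps are much larger than $e^{gN}$, so the subleading term is substantial, and its true order remains open. The foldings of Sec. III A already attain the full entropy. This suggests that a uniformly random folding looks locally like the contour of a uniform spanning tree, but we have not proved this.
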